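\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\BC}{{}^B\mathcal{C}}
\newcommand{\LC}{{}^L\mathcal{C}}
\newcommand{\HM}{{}_H\mathcal{M}}
\newcommand{\yd}{{}^H_H\mathcal{YD}}
\newcommand{\tr}{{}_RH}
\newcommand{\ot}{\otimes}
\newcommand{\ct}{\mathbin{\square}}
\newcommand{\ud}{\underline{\Delta}}
\newcommand{\co}{{}^{\mathrm{co}}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\gqc}{\mathrm{Gal}^{qc}(\tr)}
\newcommand{\autbr}{\mathrm{Aut}^{br}(\yd,\HM)}

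\begin{document}

\title[Braided autoequivalences and bi-Galois objects]{Braided autoequivalences and quantum commutative bi-Galois objects: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(H,R)$ be a quasitriangular Hopf algebra over a field. For finite dimensional $H$, Dello and Zhang proved that the braided autoequivalences of $\yd$ trivializable on $\HM$ are classified by the quantum commutative bi-Galois objects over the transmutation $\tr$. We give a short proof of this theorem, valid in any dimension, which uses no result of braided bi-Galois theory. The two Galois conditions are transported from $\tr$ along the equivalence, and the right coaction is read off from the double braiding. We then recover the categorical form of the exact sequence for the equivariant Brauer group.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a field and $(H,R)$ a quasitriangular Hopf algebra over $k$. For finite dimensional $H$, Zhang \cite{zhang} placed the Brauer group of $H$-module algebras in an exact sequence
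\begin{equation}\label{exact}
1\longrightarrow\Br(k)\longrightarrow\BM(k,H,R)\overset{\tilde\pi}{\longrightarrow}\gqc ,
\end{equation}
whose last term consists of the quantum commutative bi-Galois objects over Majid's transmutation $\tr$. Zhang and Zhu \cite{ZZ} showed that cotensoring with such an object is a braided autoequivalence of the Yetter-Drinfeld category $\yd$, trivializable on $\HM$. Dello and Zhang \cite{DZ} proved that all such autoequivalences arise in this way, and so obtained a group isomorphism
\begin{equation}\label{iso}
\gqc\cong\autbr .
\end{equation}
Our purpose is to give a simpler proof of \eqref{iso}; see Theorem \ref{main}.

Given an autoequivalence $\alpha$, the proof in \cite{DZ} follows Ulbrich \cite{ulbrich} and considers $A=\alpha(\tr)$. It shows that $\alpha(M)\cong A\ct M$ as bicomodule algebras whenever $M$ is a bicomodule algebra, and applies this to $\alpha$ and $\alpha^{-1}$ to produce a cotensor inverse of $A$. A criterion of Schauenburg \cite{sch2} then shows that $A$ is bi-Galois. Quantum commutativity and the opposite direction come from \cite[Theorem 3.6]{ZZ}, which in turn rests on Schauenburg's theory \cite{sch1,sch2}.

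We replace these steps by three observations.
\begin{itemize}
\item[1.] The right Galois map of $A$ is the image under $\alpha$ of that of $\tr$. The left Galois map is an instance of the fundamental theorem of Hopf modules, transported by $\alpha$. No inverse of $A$ is needed.
\item[2.] The canonical right $\tr$-coaction on a Yetter-Drinfeld module is its double braiding with the regular $H$-module. Hence a braided $\alpha$ preserves it.
\item[3.] The cotensor product $A\ct M$ is the subspace of $A\ot M$ on which two Yetter-Drinfeld structures agree. Using both structures, one sees in a few lines that $A\ct-$ is compatible with tensor products and braidings.
\end{itemize}
Apart from basic formulas for $R$ and $\tr$, the proof quotes two results: the fundamental theorem of Hopf modules, and the description of $\yd$ by $\tr$-comodules, which is needed even to state \eqref{iso}. The dimension of $H$ plays no role.

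Several ingredients are taken from earlier work. The definition of the coactions on $A$, the equalizer argument for $\alpha\cong A\ct-$, and condition $(\mathbb A)$ below are those of \cite{DZ}, where the remark that a braided functor satisfies $(\mathbb A)$ is credited to Schauenburg. The link between monoidality and the right Galois map, and the isomorphism $\kappa$ of Section \ref{secgal}, are familiar from \cite{ulbrich,sch0,sch1}. The second observation is in the spirit of Majid's reconstruction of $\tr$ \cite{majid}. The description of $A\ct M$ in the third occurs in \cite[Lemma 2.9]{zhang} and in \cite{DZ}; what differs here is the use made of it. Over an algebraically closed field, the right hand side of \eqref{iso} is also a Picard group of module categories, by Davydov and Nikshych \cite{DN}; see Shimizu and Yadav \cite{SY} for the non-semisimple case. We do not use that theorem.

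The proof of \eqref{iso} occupies Sections \ref{secequiv} and \ref{secgal}. In Sections \ref{secpic} and \ref{secpi} we apply it to recover the second main result of \cite{DZ}, the categorical form of \eqref{exact}.

\section{Preliminaries}

\subsection{Comodules and bi-Galois objects}

Let $(\C,\psi,I)$ be a strict braided monoidal category with equalizers. An object is \emph{flat} if tensoring with it preserves equalizers, and \emph{faithfully flat} if this functor also reflects isomorphisms. We write $\nabla,\eta,\Delta$ for multiplications, units and comultiplications, and $\chi^-,\chi^+$ for left and right coactions.

Let $B$ be a flat Hopf algebra in $\C$. The left $B$-comodules form a monoidal category $\BC$, and the forgetful functor $\BC\to\C$ creates equalizers and reflects isomorphisms. For an object $X$ of $\C$ or of $\BC$, let $X^t$ be its underlying object with the trivial coaction. For $M\in\BC$, both
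\[
\psi_{X,M}:X^t\ot M\to M\ot X^t\qquad\text{and}\qquad\chi^-_M:M\to B\ot M^t
\]
are morphisms in $\BC$, by naturality of $\psi$ and by coassociativity. The coaction on a tensor product is
\begin{equation}\label{diag}
\chi^-_{M\ot N}=(\nabla\ot M^t\ot N^t)(B\ot\psi_{M^t,B}\ot N^t)(\chi^-_M\ot\chi^-_N).
\end{equation}
The coinvariants $\co M$ are the equalizer of $\chi^-_M$ and $\eta\ot M$. In other words, $(\co M)^t\to M$ is the universal morphism from a trivial comodule to $M$. The fundamental theorem of Hopf modules, due in this setting to Lyubashenko, reads as follows \cite[Proposition 3.2.1, Lemma 3.3.3]{BD}.

\begin{proposition}\label{hopfmod}
If $N$ is a left module over the algebra $B$ in the monoidal category $\BC$, then the action $B\ot\co N\to N$ is an isomorphism.
\end{proposition}

Let $L$ be a second flat Hopf algebra. An $L$-$B$-bicomodule algebra $A$ is a \emph{bi-Galois object} if its left and right coinvariants both equal $I$ and
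\[
\can_+=(\nabla\ot B)(A\ot\chi^+):A\ot A\to A\ot B,\qquad
\can_-=(L\ot\nabla)(\chi^-\ot A):A\ot A\to L\ot A
\]
are isomorphisms. For $M\in\BC$, the cotensor product $A\ct M\in\LC$ is the equalizer of $\chi^+_A\ot M$ and $A\ot\chi^-_M$, taken inside $A\ot M^t$. The monoidal structure of $A\ct-$ will always be the one induced by $\eta_A$ and
\[
\xi_{M,N}=(\nabla\ot M\ot N)(A\ot\psi_{M,A}\ot N):A\ot M\ot A\ot N\to A\ot M\ot N .
\]

\subsection{Yetter-Drinfeld modules and transmutation}

We write $R=R^1\ot R^2$, and use $r,p$ for further copies of $R$. Our conventions are $(\Delta\ot\mathrm{id})R=R_{13}R_{23}$, $(\mathrm{id}\ot\Delta)R=R_{13}R_{12}$ and $R\Delta(h)=\Delta^{op}(h)R$. Then $S$ is bijective, $(S\ot S)R=R$, and
\begin{equation}\label{rinv}
R^{-1}=S(R^1)\ot R^2,\qquad R^1r^1\ot r^2S(R^2)=1\ot1=R^1r^1\ot S(r^2)R^2 .
\end{equation}
The categories $\HM$ and $\yd$ are braided by
\[
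\psi(m\ot n)=R^2\cdot n\ot R^1\cdot m,\qquad\phi(m\ot n)=m_{(-1)}\cdot n\ot m_{(0)}
\]
respectively. Note that $\phi_{M,N}$ does not involve the coaction of $N$. There are two strict monoidal functors $\HM\to\yd$, written $X\mapsto X^t$ and $X\mapsto X^s$. They give $X$ the coactions $x\mapsto R^2\ot R^1\cdot x$ and $x\mapsto S(R^1)\ot R^2\cdot x$, so that
\begin{equation}\label{ts}
\phi_{X^t,M}=\psi_{X,M},\qquad\phi_{X^s,M}=\psi_{M,X}^{-1}.
\end{equation}
A \emph{trivialization} of a monoidal endofunctor $\alpha$ of $\yd$ is a monoidal natural isomorphism $\alpha(X^t)\cong X^t$. The group $\autbr$ consists of the monoidal isomorphism classes of braided autoequivalences that admit a trivialization.

The transmutation $\tr$ is a Hopf algebra in $\HM$ \cite{majid}. It is the algebra $H$ with the action $h\rhd x=h_1xS(h_2)$ and the comultiplication
\begin{equation}\label{ud}
\ud(x)=x_1S(R^2)\ot R^1\rhd x_2=R^2\rhd x_2\ot R^1x_1 ;
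\end{equation}
both expressions expand to $x_1r^2S(R^2)\ot R^1x_2r^1$. For $M\in\yd$, put
\begin{equation}\label{chi}
\chi^-_M(m)=m_{(-1)}S(R^2)\ot R^1\cdot m_{(0)},\qquad
\chi^+_M(m)=R^2\cdot m_{(0)}\ot R^1m_{(-1)} .
\end{equation}
For $H$ of any dimension, $M\mapsto(M,\chi^-_M)$ is an isomorphism of monoidal categories from $\yd$ to the category of left $\tr$-comodules in $\HM$ \cite[Theorem 2.5]{ZZ}. We identify these two categories. The two meanings of $X^t$ then agree.

An $\tr$-bicomodule is \emph{cocommutative} if its right coaction is the map $\chi^+$ of \eqref{chi}. (This is the definition of \cite{DZ,ZZ} with the half-braiding of $\tr$ written out.) A bi-Galois object over $\tr$ is \emph{quantum commutative} if it is cocommutative and $\nabla\phi=\nabla$. The isomorphism classes of these objects, with the product $\ct$, form $\gqc$. Since $k$ is a field, they are all faithfully flat.

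The regular comodule $\tr$ corresponds to $H$ with the action $\rhd$ and the coaction $\Delta$. It is cocommutative by \eqref{ud}, and it satisfies $\nabla\phi=\nabla$ because $(x_1\rhd y)x_2=xy$.

\section{From tensor equivalences to bi-Galois objects}\label{secequiv}

Let $B$ and $L$ be flat Hopf algebras in $\C$. Let $\alpha:\BC\to\LC$ be a monoidal equivalence with a fixed monoidal natural isomorphism $\alpha(X^t)\cong X^t$. We suppress this isomorphism and the monoidal constraints of $\alpha$ from the notation. Thus $\alpha$ commutes with $\ot$ and fixes the objects and morphisms of $\C$. The compatibility condition of \cite{DZ} becomes
\begin{equation}\tag{$\mathbb A$}
\alpha(\psi_{X,M})=\psi_{X,\alpha(M)}\qquad(X\in\C,\ M\in\BC).
\end{equation}

\begin{theorem}\label{transport}
Assume $(\mathbb A)$. Then $A=\alpha(B)$, with the right coaction $\alpha(\Delta)$, is a faithfully flat $L$-$B$-bi-Galois object, and $\alpha\cong A\ct-$ as monoidal functors.
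\end{theorem}

\begin{proof}
The object $B$ is an algebra in $\BC$, and $\Delta:B\to B\ot B^t$ is a morphism in $\BC$. The axioms saying that $\Delta$ makes $B$ a right comodule algebra are equations in $\BC$, and the only braiding in them is $\psi_{B^t,B}$. Applying $\alpha$ shows that $A$ is an $L$-$B$-bicomodule algebra.

\emph{The cotensor functor.} For $M\in\BC$, consider
\[
M\xrightarrow{\ \chi^-_M\ }B\ot M^t\rightrightarrows B\ot B^t\ot M^t .
\]
The parallel arrows are $\Delta\ot M^t$ and $B\ot\chi^-_M$, where in the latter $\chi^-_M$ is viewed as a morphism of $\C$. The counit splits this diagram in $\C$, so it is an equalizer in $\BC$. Its image under $\alpha$ is the equalizer defining $A\ct M$. Hence $\alpha(\chi^-_M)$ induces a natural isomorphism $\alpha(M)\cong A\ct M$. It is monoidal, since $\alpha$ sends $\chi^-_I$ to $\eta_A$ and sends \eqref{diag} to
\[
\alpha(\chi^-_{M\ot N})=\xi_{M,N}\bigl(\alpha(\chi^-_M)\ot\alpha(\chi^-_N)\bigr).
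\]
The case $M=I$ shows that the right coinvariants of $A$ are $I$.

\emph{The right Galois map.} The morphism $(\nabla\ot B^t)(B\ot\Delta):B\ot B\to B\ot B^t$ of $\BC$ is invertible because $B$ has an antipode. Its image under $\alpha$ is $\can_+$.

\emph{The left Galois map.} As $\alpha$ is an equivalence fixing $\C$, it preserves universal morphisms from trivial comodules, that is, coinvariants. In particular $\co A=I$. Every left $A$-module $N$ in $\LC$ is, up to isomorphism, the image of a left $B$-module in $\BC$. So Proposition \ref{hopfmod} shows that the action $A\ot\co N\to N$ is an isomorphism. Take for $N$ the braided tensor product algebra $L\ot A^t$, on which $A$ acts through the algebra morphism $\chi^-_A$. Its coinvariants are $\eta\ot A:A\to L\ot A$, and the action $A\ot\co N\to N$ is $\can_-$.

\emph{Faithful flatness.} The functor $A\ot-$ is the composite of $X\mapsto B\ot X^t$, of $\alpha$, and of the forgetful functor. Each of these preserves equalizers and reflects isomorphisms. For the first, note that it is a right adjoint and that $X$ is a natural retract of $B\ot X$ in $\C$.
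\end{proof}

\begin{remark}
In general $A$ depends on the chosen isomorphism $\alpha(X^t)\cong X^t$. Take super vector spaces in characteristic $\ne2$, let $B=k[x]/(x^2)$ with $x$ odd and primitive, and let $\alpha=\mathrm{id}$. The identity and the parity operator give the right coactions $x\mapsto x\ot1\pm1\ot x$. The resulting bi-Galois objects are not isomorphic, since the identity is the only left colinear algebra automorphism of $B$. Lemma \ref{monodromy} removes this dependence in the case that concerns us.
\end{remark}

\section{Braided autoequivalences and the Brauer group}

From now on $\C=\HM$ and $B=\tr$, so that $\BC=\yd$.

\subsection{The group $\gqc$}\label{secgal}

We first apply Theorem \ref{transport} to a braided autoequivalence.

\begin{lemma}\label{monodromy}
Let $\alpha$ be a braided monoidal endofunctor of $\yd$ with a trivialization. If $M$ is a cocommutative bicomodule, then $\alpha(\chi^+_M)=\chi^+_{\alpha(M)}$.
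\end{lemma}

\begin{proof}
The bicomodule axiom says that $\chi^+_M:M\to M\ot B^t$ is a morphism in $\yd$. Let $X=H$ be the left regular module. The multiplication $\mu:B\ot X\to X$ is $H$-linear. For every $N\in\yd$ we have
\[
\phi_{X^t,N}\,\phi_{N,X^t}=(N\ot\mu)(\chi^+_N\ot X),
\]
since both sides send $n\ot x$ to $R^2\cdot n_{(0)}\ot R^1n_{(-1)}x$. Apply $\alpha$ to this equation for $N=M$, and compare with the equation for $N=\alpha(M)$. We obtain
\[
(\alpha(M)\ot\mu)(\alpha(\chi^+_M)\ot X)=(\alpha(M)\ot\mu)(\chi^+_{\alpha(M)}\ot X).
\]
Now evaluate at $1\in X$.
\end{proof}

\begin{proposition}\label{toGal}
Let $\alpha$ be a trivializable braided autoequivalence of $\yd$. Then $\alpha(B)$ is a quantum commutative bi-Galois object, and $\alpha\cong\alpha(B)\ct-$ as monoidal functors.
\end{proposition}

\begin{proof}
Condition $(\mathbb A)$ holds because $\psi_{X,M}=\phi_{X^t,M}$, so Theorem \ref{transport} applies. The right coaction $\alpha(\ud)=\alpha(\chi^+_B)$ equals $\chi^+_{\alpha(B)}$ by Lemma \ref{monodromy}. The identity $\nabla\phi=\nabla$ passes from $B$ to $\alpha(B)$.
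\end{proof}

The converse is due to Zhang and Zhu \cite[Theorem 3.6]{ZZ}. We prove it directly, starting from the following description of the cotensor product.

\begin{lemma}\label{two}
Let $A$ be a cocommutative bicomodule and $M\in\yd$. Then $A\ct M$ is the subspace of $A\ot M$ on which the $H$-coactions $\lambda'$ of $A\ot M^t$ and $\lambda''$ of $A^s\ot M$ agree. In particular, $A\ct M$ is a Yetter-Drinfeld submodule of both.
\end{lemma}

\begin{proof}
The two coactions are
\[
\lambda'(a\ot m)=a_{(-1)}R^2\ot a_{(0)}\ot R^1\cdot m,\qquad
\lambda''(a\ot m)=S(R^1)m_{(-1)}\ot R^2\cdot a\ot m_{(0)} .
\]
By \eqref{rinv}, the map $\Theta(h\ot a\ot m)=r^2\cdot a\ot r^1hS(p^2)\ot p^1\cdot m$ is bijective and satisfies $\Theta\lambda'=\chi^+_A\ot M$ and $\Theta\lambda''=A\ot\chi^-_M$. For the last claim, recall that $A\ct M$ is by definition a subobject of $A\ot M^t$.
\end{proof}

\begin{proposition}\label{toAut}
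If $A$ is a quantum commutative bi-Galois object, then $T=A\ct-$ is a trivializable braided autoequivalence of $\yd$, and $T(B)\cong A$ as algebras in $\yd$.
\end{proposition}

\begin{proof}
\emph{Tensor products.} By \eqref{ts}, $\psi_{M,A}=\phi_{M^t,A}=\phi_{A^s,M}^{-1}$. Hence the linear map $\xi_{M,N}$ is a morphism in $\yd$ in two ways:
\[
(A\ot M^t)\ot(A\ot N^t)\to A\ot(M\ot N)^t,\qquad
(A^s\ot M)\ot(A^s\ot N)\to A^s\ot(M\ot N).
\]
By Lemma \ref{two} it restricts to a morphism $TM\ot TN\to T(M\ot N)$. This is associative and unital because $A$ is an algebra in $\C$. Since the right coinvariants of $A$ are $k$, we have $T(X^t)=1\ot X$, which gives the unit constraint and a trivialization. The map $\chi^+_A:A\to A\ct B$ is an isomorphism of algebras in $\yd$, with inverse induced by the counit.

\emph{Braidings.} We have $\phi_{TM,A\ot N}=(A\ot\phi_{TM,N})(\phi_{TM,A}\ot N)$. Compute $\phi_{TM,A}$ inside $A\ot M^t$, and $\phi_{TM,N}$ inside $A^s\ot M$. By \eqref{ts}, this shows that $\phi_{TM,TN}$ is the restriction of
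\[
(A\ot\psi_{N,A}^{-1}\ot M)(\phi_{A,A}\ot\phi_{M,N})(A\ot\psi_{M,A}\ot N).
\]
On composing with $\xi_{N,M}$, the factor $\psi_{N,A}^{-1}$ cancels. As $\nabla\phi_{A,A}=\nabla$, what remains is $(A\ot\phi_{M,N})\xi_{M,N}$, as required.

\emph{Invertibility of $\xi$.} Multiplication defines a left $A$-linear morphism $\kappa_M:A\ot TM\to A\ot M^t$ in $\yd$. It is bijective, being the composite
\[
A\ot(A\ct M)=(A\ot A)\ct M\xrightarrow{\ \can_+\ct M\ }(A\ot B)\ct M\cong A\ot M .
\]
By associativity and the naturality of $\psi$, the following holds on $A\ot TM\ot TN$:
\[
\kappa_{M\ot N}(A\ot\xi_{M,N})=(\psi_{M,A}\ot N)(M\ot\kappa_N)(\psi_{M,A}^{-1}\ot TN)(\kappa_M\ot TN).
\]
Since $A\neq0$, the map $\xi_{M,N}:TM\ot TN\to T(M\ot N)$ is bijective.

\emph{$T$ is fully faithful.} Let $f:TM\to TN$ be a morphism in $\yd$. As $\kappa_M$ is bijective, $f$ extends uniquely to a left $A$-linear map $A\ot M^t\to A\ot N^t$, namely the morphism $\kappa_N(A\ot f)\kappa_M^{-1}$. This morphism sends the coinvariants $1\ot M$ into the coinvariants $1\ot N$. So it equals $A\ot g$ for a unique $H$-linear map $g$. For $u\in TM$ we have $(A\ot g)u\in TN$, and therefore
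\[
(A\ot\chi^-_Ng)u=(\chi^+_A\ot g)u=\bigl(A\ot(B\ot g)\chi^-_M\bigr)u .
\]
The outer maps are left $A$-linear and $TM$ generates $A\ot M$, so $g$ is colinear. Thus $f=Tg$ for exactly one morphism $g$.

\emph{$T$ is essentially surjective.} Every $N\in\yd$ embeds in an object of the form $TM$:
\[
N\overset{\chi^-}{\hookrightarrow}B\ot N^t\hookrightarrow B\ot A^t\ot N^t\cong A\ot A^t\ot N^t\cong T(B\ot A^t\ot N^t).
\]
Here the second arrow inserts $1\in A$, and the first isomorphism is $\can_-^{-1}\ot N$. Embedding the cokernel in the same way, we write $N$ as the kernel of a morphism $TM\to TM'$. This morphism is $Tg$ for some $g$. As $T$ is left exact, $N\cong T(\ker g)$.
\end{proof}

We can now put the two directions together.

\begin{theorem}\label{main}
Let $(H,R)$ be a quasitriangular Hopf algebra over a field. Then
\[
\gqc\longrightarrow\autbr,\qquad A\longmapsto A\ct-,
\]
is an isomorphism of groups, with inverse $\alpha\mapsto\alpha(\tr)$.
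\end{theorem}

\begin{proof}
By \eqref{chi}, both coactions of a quantum commutative bi-Galois object are determined by its Yetter-Drinfeld structure. So an isomorphism between two such objects is simply an isomorphism of algebras in $\yd$. In particular, the class of $\alpha(B)$ depends only on the class of $\alpha$. By Propositions \ref{toGal} and \ref{toAut}, the two maps are well defined and mutually inverse.

Let $T=A\ct-$ and $T'=A'\ct-$. Then $TT'(B)\cong T(A')=A\ct A'$ as algebras in $\yd$. The right coaction of $A\ct A'$ is $T(\chi^+_{A'})$, which is the cocommutative one by Lemma \ref{monodromy}. Hence composition of functors corresponds to the product $\ct$.
\end{proof}

\begin{remark}
For finite dimensional $H$ one may prefer to allow only finite dimensional modules. The theorem and its proof remain valid. Indeed $A\cong T(B)$ has finite length, so it is finite dimensional, and then so is every object used above.
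\end{remark}

\subsection{The group $\BM(k,H,R)$}\label{secpic}

In the rest of the paper $H$ is finite dimensional. In this subsection $\C$ denotes the category of finite dimensional $H$-modules. A finite $\C$-module category is \emph{exact} if tensoring any of its objects with a projective object of $\C$ gives a projective object. The group $\Pic(\HM)$ consists of the classes of exact module categories that are invertible under $\boxtimes_\C$.

Over any field, each finite module category is the category $\C_E$ of right modules over an algebra $E$ in $\C$, and $\boxtimes_\C$ is computed by bimodules \cite{DSPS}. This gives $\C_E\boxtimes_\C\C_{E'}\simeq\C_{E\ot E'}$, as in \cite[Proposition 3.4]{DN}. Since $E$ is the internal endomorphism algebra of $E\in\C_E$, we have $\C_E\simeq\C$ exactly when $E\cong\End(V)$ for some $V\ne0$ in $\C$.

An algebra $E\neq0$ in $\C$ is \emph{Azumaya} if the two maps $\Lambda_E,\Lambda'_E:E\ot E\to\End(E)$ given by
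\[
\Lambda_E(a\ot b)(c)=a(R^2\cdot c)(R^1\cdot b),\qquad\Lambda'_E(a\ot b)(c)=(R^2\cdot a)(R^1\cdot c)b
\]
are bijective. In that case $X\mapsto E\ot X$, with the right action defined through the braiding, is an equivalence from $\C$ to the category of $E$-bimodules in $\C$ \cite[Theorem 3.1]{VZ}. The group $\BM(k,H,R)$ consists of the Azumaya algebras modulo those of the form $\End(V)$.

\begin{proposition}\label{pic}
The map $[E]\mapsto[\C_E]$ is an isomorphism $\BM(k,H,R)\to\Pic(\HM)$.
\end{proposition}

\begin{proof}
Let $E$ be Azumaya, $P\in\C$ projective and $N\in\C_E$. The bimodule $E\ot P$ is projective, so the right action $E\ot P\ot E\to E\ot P$ splits as a bimodule map. Apply $N\ot_E-$. We find that $N\ot P\cong P\ot N$ is a summand of the free module $(N\ot P)\ot E$, which is projective because $N\ot P$ is projective in $\C$. Thus $\C_E$ is exact, and by the facts above the map is an injective homomorphism.

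Suppose that $\C_E$ is invertible, with inverse $\C_{E'}$. Then $D=E'\ot E$ is of the form $\End(V)$, hence Azumaya. For $z\in E\ot E\subseteq D\ot D$ we have
\[
\Lambda_D(z)(c'\ot c)=R^2\cdot c'\ot\Lambda_E(R^1\cdot z)(c).
\]
Since $\ker\Lambda_E$ is $H$-stable, it lies in $\ker\Lambda_D=0$. So $\Lambda_E$ is bijective by dimension. The same argument applies to $\Lambda'_E$, using $D=E\ot E'$ and $\Lambda'_D(z)(c\ot c')=\Lambda'_E(R^2\cdot z)(c)\ot R^1\cdot c'$. Hence $E$ is Azumaya.
\end{proof}

\subsection{The morphism $\tilde\pi$}\label{secpi}

We recall the definition of $\tilde\pi$ from \cite{zhang}, in the conventions of \cite{DZ}. Every class in $\BM(k,H,R)$ has a representative $E$ that is $H^*$-Galois over its subalgebra of invariants $E_0$. For such $E$ and each $f\in H^*$, there are $x_j,y_j\in E$ with
\begin{equation}\label{gal}
\textstyle\sum_j(h\cdot x_j)y_j=f(h)1\qquad(h\in H).
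\end{equation}
The centralizer $\pi(E)$ of $E_0$ in $E$ is an $H$-submodule. It carries the coaction dual to the Miyashita-Ulbrich action, which satisfies
\begin{equation}\label{mu}
ca=(c_{(-1)}\cdot a)c_{(0)}\qquad(c\in\pi(E),\ a\in E).
\end{equation}
With these structures $\pi(E)$ is a quantum commutative bi-Galois object, and $\tilde\pi[E]=[\pi(E)]$.

For $M\in\yd$, make $E\ot M$ an $E$-bimodule by $a(c\ot m)b=ac(R^2\cdot b)\ot R^1\cdot m$. For $w=\sum_ih_i\ot u_i\in H\ot(E\ot M)$ and $a\in E$, put $\langle w,a\rangle=\sum_iu_i\,(S^{-1}(h_i)\cdot a)$. The functor written $(E\ot-)^E$ in \cite{DZ} is
\[
F_E(M)=\{u\in E^s\ot M\mid au=\langle\lambda''(u),a\rangle\text{ for all }a\in E\},
\]
where $\lambda''$ is the coaction of $E^s\ot M$.

\begin{proposition}\label{FE}
If $E$ is Azumaya and $H^*$-Galois over $E_0$, then $F_E(M)=\pi(E)\ct M$ as Yetter-Drinfeld modules.
\end{proposition}

\begin{proof}
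For $a\in E_0$ the defining condition reads $au=ua$. Hence both sides lie in $\pi(E)\ot M$. Let $u\in\pi(E)\ot M$ and write $\lambda'(u)=u_{(-1)}\ot u_{(0)}$ for the coaction of $\pi(E)\ot M^t$. By \eqref{mu} we have $ua=(u_{(-1)}\cdot a)u_{(0)}$ for all such $u$, and so
\[
\langle\lambda'(u),a\rangle=\bigl(u_{(-1)}S^{-1}(u_{(-2)})\cdot a\bigr)u_{(0)}=au .
\]
Therefore $u\in F_E(M)$ if and only if $w=\lambda'(u)-\lambda''(u)$ satisfies $\langle w,E\rangle=0$. By \eqref{gal}, $\sum_j\langle w,x_j\rangle y_j=(fS^{-1}\ot\mathrm{id})(w)$ for each $f\in H^*$, so this happens only for $w=0$. Now apply Lemma \ref{two}.
\end{proof}

Thus $F_E$, with the monoidal structure $\xi$, is the autoequivalence that Theorem \ref{main} assigns to $\tilde\pi[E]$. Together with Proposition \ref{pic} and the exactness of \eqref{exact}, this proves the following.

\begin{theorem}
Let $(H,R)$ be a finite dimensional quasitriangular Hopf algebra over a field $k$. The rule $\tau[\C_E]=[F_E]$, for $E$ Azumaya and $H^*$-Galois over $E_0$, defines a group homomorphism, and the diagram
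\[
\begin{CD}
1@>>>\Br(k)@>>>\BM(k,H,R)@>{\tilde\pi}>>\gqc\\
@.@V{\cong}VV@V{\cong}VV@VV{\cong}V\\
1@>>>\Pic({}_k\mathcal M)@>>>\Pic(\HM)@>{\tau}>>\autbr
\end{CD}
\]
is commutative with exact rows. Here the left vertical arrow is Proposition \ref{pic} for $H=k$, and both horizontal arrows of the left square are obtained by giving a central simple algebra the trivial $H$-action.
\end{theorem}

\end{document}
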